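\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tk}{\mathbf{k}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_l}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lo}{\mathfrak{o}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
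\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[The Springer correspondence in characteristic 2]{A short proof of the Springer correspondence for classical Lie algebras in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xue proved that the Springer correspondence for the Lie algebra of an adjoint group of type $B$, $C$ or $D$ in characteristic 2 is a bijection. We prove this without classifying nilpotent orbits in orthogonal Lie algebras, by comparing fixed points with those on the exotic nilpotent cone. The same comparison gives the component groups of centralizers and the number of nilpotent orbits over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

All ground fields below have characteristic 2. The field $\tk$ is algebraically closed, and $\tF_q$ has $q$ elements. We write $p(n)$ for the number of partitions of $n$, and $p_2(n)$ for the number of pairs of partitions of total size $n$.

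Let $G$ be an adjoint group of type $B_n$, $C_n$ or $D_n$ over $\tk$, with Lie algebra $\Lg$ and Weyl group $W$. Write $\fA$ for the set of isomorphism classes of pairs $(\rc,\cF)$ formed by a nilpotent orbit $\rc\subset\Lg$ and an irreducible $G$-equivariant local system $\cF$ on it. In \cite{X}, Xue adapts a construction of Lusztig \cite{L2} to define a map $\gamma:\Irr W\to\fA$, and proves that it is bijective. Surjectivity rests on an upper bound for the number of nilpotent orbits over $\tF_q$. For orthogonal groups, that bound is reached by extending Hesselink's classification \cite{Hes} to $\tF_q$, finding isomorphisms between sums of indecomposable form modules, and counting with Spaltenstein's parametrization \cite{Spa}. For symplectic groups the count is quoted from \cite{Spa}. In \cite{FGS}, Fulman, Guralnick and Stong obtain orbit counts by generating functions, starting from the classification of Liebeck and Seitz \cite{LS}.

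We prove that $\gamma$ is bijective (Theorem \ref{main}) without any of these classifications. Let $V$ be a symplectic space of dimension $2n$, and let $\cS$ be the set of nilpotent $x\in\End(V)$ with $\la xv,v\ra=0$ for all $v$. In each of the three types, nilpotent orbits can be viewed as $Sp(V)$-orbits on a set fibred over $\cS$ whose fibres are torsors under $V$. An affine map has at most as many fixed points as its linear part. By Burnside's lemma, there are therefore at most as many orbits over $\tF_q$ as there are on $\cS\times V$. Elementary changes of basis show that the latter number is at most $p_2(n)$, and this is the bound we need.

The set $\cS\times V$ is Kato's exotic nilpotent cone \cite{K1}. Its orbits are known \cite{K1,AH}, and the normal form that we reprove is that of Achar--Henderson \cite{AH} and Travkin \cite{Tr}. Its equivariant bijection with the nilpotent cone of type $C$ is due to Kato \cite{K2}. The work closest to ours is that of Achar, Henderson and Sommers \cite{AHS}, who identify it non-equivariantly with the nilpotent cone of type $B$ and compare numbers of rational points. Also, Guest, Previtali and Spiga \cite{GPS} show that $Sp_{2n}(\tF_q)$ has the same permutation character on vectors as on quadratic forms with the given polar form; in type $D$ we use only the easy inequality between these characters. What we add is the use of fixed points to transfer the bound on the number of orbits to the orthogonal Lie algebras.

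For the construction and injectivity of $\gamma$ we include the standard argument of Lusztig \cite{L1} and Borho--MacPherson \cite{BM}, which avoids the sheaves on the adjoint quotient used in \cite{X}. The proof of the theorem ends in Section \ref{sec-spr}. In Section \ref{sec-comp} we deduce from the same bound the component groups and the exact orbit counts of \cite{X}.

\section{Form modules and the exotic nilpotent cone}

In this section $\bK$ is a perfect field, and $V$ is a $\bK$-vector space of dimension $2n$ with a non-degenerate alternating form $\la\ ,\ \ra$.

\subsection{}
Suppose that $x\in\End(V)$ satisfies $\la xv,v\ra=0$ for all $v$. Polarizing shows that $x$ is self-adjoint. Hence $\la x^iv,v\ra$ is of the form $\la w,w\ra$ or $\la xw,w\ra$, and
\begin{equation}\label{iso}
\la x^iv,v\ra=0\qquad(i\geq0,\ v\in V).
\end{equation}
Let $\cS$ be the set of such $x$ that are nilpotent. Given $x\in\cS$, we make $V$ a module over $A=\bK[[t]]$ by letting $t$ act as $x$. By \eqref{iso}, every cyclic submodule is isotropic.

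\begin{proposition}\label{exotic}
The group $Sp(V)$ has at most $p_2(n)$ orbits on $\cS\times V$.
\end{proposition}

\begin{proof}
Let $(x,v)\in\cS\times V$. Take $m$ minimal with $t^mV=0$, and choose $e,f$ with $\la t^{m-1}e,f\ra\neq0$. The matrix $(\la t^je,t^kf\ra)_{0\leq j,k<m}$ is anti-triangular and invertible, so $Ae\oplus Af$ is a non-degenerate subspace. Its orthogonal complement is a submodule. By induction, $V$ is an orthogonal sum of submodules $V_i$, each free of rank two over some $A/t^{\lambda_i}$, with $\lambda_1\geq\lambda_2\geq\cdots$.

Choose a basis $e_i,f_i$ of $V_i$ such that the component of $v$ in $V_i$ lies in $Ae_i$. Then $M=\bigoplus Ae_i$ and $M'=\bigoplus Af_i$ are complementary isotropic submodules, and $v\in M$. The form identifies $M'$ with the dual module of $M$. Thus the orbit of $(x,v)$ is determined by the isomorphism class of the pair $(M,v)$.

Multiplying the $e_i$ by units of $A$, we can write $v=\sum t^{\nu_i}e_i$ with $0\leq\nu_i\leq\lambda_i$. Among all decompositions $M=\bigoplus Ae_i$ with $Ae_i\cong A/t^{\lambda_i}$, take one for which $\sum\nu_i$ is least, and put $\mu_i=\lambda_i-\nu_i$. Let $i<j$. If $\nu_i<\nu_j$, replacing $e_i$ by $e_i+e_j$ lowers $\nu_j$ to $\nu_i$. If $\mu_i<\mu_j$, replacing $e_j$ by $e_j+t^{\lambda_i-\lambda_j}e_i$ lowers $\nu_i$ to $\lambda_i-\mu_j$. The other exponents are unchanged, so both cases contradict minimality. Hence $(\mu,\nu)$ is a pair of partitions of total size $n$, and it determines $(M,v)$.
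\end{proof}

\subsection{}
The \emph{polar form} of a quadratic form $Q$ is $Q(v+w)+Q(v)+Q(w)$. If it is zero, then $Q$ is the square of a linear form, because $\bK$ is perfect. So we have an $Sp(V)$-equivariant bijection
\begin{equation}\label{squares}
V\longrightarrow\{\text{quadratic forms on $V$ with zero polar form}\},\qquad u\mapsto\la u,\cdot\ra^2.
\end{equation}
For $\epsilon\in\{0,1\}$, put
\[
\cM_\epsilon=\{(x,Q)\mid x\in\cS,\ Q\text{ is a quadratic form on $V$ with polar form }\la x^\epsilon v,x^\epsilon w\ra\},
\]
where $x^0=1$. The group $Sp(V)$ acts by $g(x,Q)=(gxg^{-1},Q\circ g^{-1})$.

Let $(\tilde V,\tilde Q)$ be a non-degenerate quadratic space of dimension $2n+1$. The radical of its polar form is a line $\bK z$ with $\tilde Q(z)=1$, and we identify $\tilde V/\bK z$ with $V$. In either parity of the dimension, the nilpotent elements of an orthogonal Lie algebra are the nilpotent endomorphisms $y$ such that $yw$ is orthogonal to $w$ for all $w$.

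\begin{lemma}\label{models}
$\mathrm{(i)}$ There is an $Sp(V)$-equivariant bijection from the nilpotent cone of $\mathfrak{sp}(V)$ to $\cS\times V$.

$\mathrm{(ii)}$ The homomorphism $O(\tilde V)\to Sp(V)$ is bijective, and there is an equivariant bijection from the nilpotent cone of $\Lo(\tilde V)$ to $\cM_1$.

$\mathrm{(iii)}$ Let $Q$ run through representatives of the isometry classes of quadratic forms with polar form $\la\ ,\ \ra$. The nilpotent $O(V,Q)$-orbits in the algebras $\Lo(V,Q)$ correspond bijectively to the $Sp(V)$-orbits on $\cM_0$, with the same stabilizers.
\end{lemma}

\begin{proof}
(i) (Compare \cite[\S4]{K2}.) The algebra $\mathfrak{sp}(V)$ consists of the self-adjoint endomorphisms $y$. For such $y$, the quadratic form $\la yv,v\ra$ has zero polar form. By \eqref{squares}, $y$ is uniquely of the form $x+\la u,\cdot\ra u$ with $\la xv,v\ra=0$ for all $v$, and every such sum is self-adjoint. Let $L$ be the span of the vectors $x^iu$, $i\geq0$. By \eqref{iso}, $x$ and $y$ agree on $L$. They also agree on $V/L$. So $y$ is nilpotent if and only if $x$ is.

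(ii) Above each vector of $V$ there is exactly one vector of $\tilde V$ with a prescribed value of $\tilde Q$. It follows that each element of $Sp(V)$ has a unique lift preserving $\tilde Q$, and that this lift is linear.

A nilpotent $y\in\Lo(\tilde V)$ is self-adjoint, so it preserves $\bK z$ and therefore kills $z$. Thus these $y$ are exactly the linear maps $V\to\tilde V$ that lift some $x\in\cS$. Send $y$ to $(x,\tilde Q\circ y)\in\cM_1$. The lifts of $x$ are the maps $y+\la u,\cdot\ra z$, and they give the forms $\tilde Q\circ y+\la u,\cdot\ra^2$. By \eqref{squares}, our map is bijective.

(iii) Two such forms are isometric precisely when they are conjugate under $Sp(V)$. The stabilizer of $Q$ is $O(V,Q)$, and the nilpotent cone of $\Lo(V,Q)$ is $\cS$.
\end{proof}

\section{Number of nilpotent orbits over $\tF_q$}

\subsection{}
The following comparison takes the place of the classification of form modules.

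\begin{proposition}\label{bound}
Let $\bK=\tF_q$. For $\epsilon=0,1$, the group $Sp(V)$ has at most $p_2(n)$ orbits on $\cM_\epsilon$.
\end{proposition}

\begin{proof}
Let $g\in Sp(V)$. If $g$ fixes both $(x,Q)$ and $(x,Q')$, then $Q-Q'=\la u,\cdot\ra^2$ with $gu=u$, by \eqref{squares}. So the fixed point sets satisfy
\[
|\cM_\epsilon^g|\leq|\cS^g|\,|V^g|=|(\cS\times V)^g|.
\]
The number of orbits of a finite group is the average number of fixed points of its elements. Now apply Proposition \ref{exotic}.
\end{proof}

\subsection{}\label{ssec-lang}
We use Lang's theorem in the following form \cite[I.2.7]{SS}. Let a connected algebraic group $\Gamma$ act on a variety over $\bar\tF_2$, everything being defined over $\tF_q$ with Frobenius map $F$. Let $\xi$ be a rational point such that $F$ acts trivially on the component group $C$ of its stabilizer. Then $g\xi\mapsto g^{-1}F(g)$ induces a bijection from the $\Gamma(\tF_q)$-orbits of rational points in $\Gamma\xi$ to the conjugacy classes of $C$.

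Let $H$ be one of $O_{2n+1}(\tk)$, $Sp_{2n}(\tk)$, $O_{2n}(\tk)$. The first two groups are connected and the last has two components. Put
\[
N(H)=\sum_y\big|\Irr\big(Z_H(y)/Z_H^0(y)\big)\big|,
\]
where $y$ runs through representatives of the nilpotent $H$-orbits in the Lie algebra of $H$.

\begin{corollary}\label{pairs}
We have $N(H)\leq p_2(n)$. In particular, there are finitely many nilpotent orbits.
\end{corollary}

\begin{proof}
A bijective homomorphism of algebraic groups induces an isomorphism of component groups. By Lemma \ref{models}, we may therefore compute $N(H)$ from the action of the connected group $Sp(V)$ on $\cM_1$, $\cS\times V$ or $\cM_0$, respectively. These actions are defined over $\tF_2$.

Suppose first that $\tk=\bar\tF_2$, and take representatives of any finite set of orbits. For a suitable $q$ they are rational and $F$ acts trivially on their component groups. By Lang's theorem and Propositions \ref{exotic} and \ref{bound}, these orbits contribute at most $p_2(n)$ to $N(H)$. This proves the assertion over $\bar\tF_2$. A decomposition into finitely many orbits persists under extension of an algebraically closed field, with the same component groups. The general case follows.
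\end{proof}

\section{Springer correspondence}\label{sec-spr}

Let $G$ be as in the introduction, with $n\geq2$ in type $D$. Choose a Borel subgroup $B$ with maximal torus $T$ and unipotent radical $U$, and write $\Lb=\Lt\oplus\Ln$ for the corresponding Lie algebras. The nilpotent cone of $\Lg$ is $\cN=\Ad(G)\Ln$, as for any reductive group \cite[14.25, 14.26]{Bo2}.

\subsection{}\label{ssec-ad}
Let $H$ be the group of the same type from \ref{ssec-lang}. The central isogeny $H^0\to G$ is bijective. Its differential maps the Lie algebra of a maximal unipotent subgroup isomorphically onto $\Ln$, so it maps the nilpotent cone of $H$ onto $\cN$. The kernel of the differential consists of scalar matrices, and two nilpotent matrices that differ by a scalar are equal. The two cones are thus in equivariant bijection. Hence $G$ and $H^0$ have the same nilpotent orbits and the same component groups. By Corollary \ref{pairs}, $G$ has finitely many orbits on $\cN$.

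\subsection{}
Let $\Lt_0$ be the set of $h\in\Lt$ with $d\theta(h)\neq0$ for all roots $\theta$. Since $G$ is adjoint, each root belongs to a basis of the character lattice $X^*(T)$. So $d\theta\neq0$, and $\Lt_0$ is not empty. Let $Y\subset\Lg$ be the open set of those $y$ for which the eigenvalue $0$ of $\ad y$ has algebraic multiplicity at most $n$. Then $Y\cap\Lb=\Lt_0+\Ln$. Consider the proper map
\[
\varphi:X=G\times^B\Lb\longrightarrow\Lg,\qquad(g,y)\mapsto\Ad(g)y.
\]
The group $W$ acts freely on $\tilde Y=G/T\times\Lt_0$ by $w(gT,h)=(gw^{-1}T,wh)$.

\begin{lemma}\label{cover}
The restriction of $\varphi$ over $Y$ is isomorphic to the map $\pi:\tilde Y\to Y$, $(gT,h)\mapsto\Ad(g)h$. This is a connected Galois covering with group $W$.
\end{lemma}

\begin{proof}
For $h\in\Lt_0$ the kernel of $\ad h$ is $\Lt$, so $Z_G^0(h)=T$. Hence an element of $G$ that carries one point of $\Lt_0$ to a point of $\Lt_0$ normalizes $T$. It follows that the non-empty fibres of $\pi$ are the $W$-orbits, and that $Z_U(h)=1$.

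Orbits of a unipotent group on an affine variety are closed, so $\Ad(U)h=h+\Ln$ by dimension. Thus $U\times\Lt_0\to\Lt_0+\Ln$ is bijective. This map and $\pi$ are \'etale, because $\ad h$ is invertible on each root space. We conclude that $\tilde Y\cong G\times^B(\Lt_0+\Ln)=\varphi^{-1}(Y)$. So $\pi$ is proper as well as \'etale, and in particular surjective.
\end{proof}

\subsection{}
We recall the standard facts on semismall and small maps \cite{BBD,BM}. Let $f:E\to S$ be proper, with $E$ smooth and irreducible of dimension $m$, and assume $\dim E\times_SE\leq m$. Then $f_!\Ql[m]$ is a self-dual perverse sheaf, and it is semisimple by the decomposition theorem. If $S_0\subset S$ is open and the part of $E\times_SE$ over $S\setminus S_0$ has dimension less than $m$, then $f_!\Ql[m]$ is the intermediate extension of its restriction to $S_0$.

By the Bruhat decomposition, $X\times_\Lg X$ is the disjoint union of the vector bundles
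\[
G\times^{B\cap wBw^{-1}}(\Lb\cap\Ad(w)\Lb),\qquad w\in W.
\]
Each is irreducible of dimension $\dim G$ and has points over $Y$. Using Lemma \ref{cover}, we get
\[
\cK:=\varphi_!\Ql=IC(\Lg,\pi_!\Ql),\qquad\End(\cK)=\End(\pi_!\Ql)=\Ql[W].
\]
Write $\cK=\bigoplus_{\rho\in\Irr W}\rho\otimes\cK_\rho$, where $\cK_\rho=\Hom_W(\rho,\cK)$, and put $d_0=\dim G-n$.

\begin{proposition}\label{inj}
$\mathrm{(i)}$ The complex $\cP=\cK|_\cN[d_0]$ is a semisimple perverse sheaf, and restriction gives an isomorphism $\Ql[W]\to\End(\cP)$.

$\mathrm{(ii)}$ Each $\cK_\rho|_\cN[d_0]$ is isomorphic to $IC(\bar\rc,\cF)[\dim\rc]$ for a unique $(\rc,\cF)\in\fA$. The resulting map $\gamma:\Irr W\to\fA$ is injective.
\end{proposition}

\begin{proof}
The variety $X'=\varphi^{-1}(\cN)=G\times^B\Ln$ is smooth of dimension $d_0$. As above, $X'\times_\cN X'$ is a disjoint union of $|W|$ irreducible pieces of dimension $d_0$. So $\cP$ is perverse, semisimple and self-dual. Verdier duality and the K\"unneth formula give
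\[
\End(\cP)^*\cong H^0_c(\cN,\cP\otimes\cP)=H_c^{2d_0}(X'\times_\cN X'),
\]
which has dimension $|W|$. For (i), it remains to show that $\Ql[W]$ acts faithfully on the stalk $\mathcal H^*_0\cK=H^*(G/B)$.

The restriction maps
\[
\mathcal H^*_0\cK\longleftarrow H^*(\Lg,\cK)=H^*(X)\longrightarrow H^*(Y,\cK)=H^*(\tilde Y)
\]
are $W$-equivariant. The left one is an isomorphism, as $X$ is a vector bundle over $G/B$. The resulting map $H^*(G/B)\to H^*(\tilde Y)$ is the composite of the pullbacks
\[
H^*(G/B)\xrightarrow{\ \sim\ }H^*(G/T)\hookrightarrow H^*(G/T\times\Lt_0),
\]
and the second of these is equivariant for the natural action of $W$ on $G/T$. Hence $\mathcal H^*_0\cK\cong H^*(G/T)$ as a $W$-module. By Borel's theorem \cite{Bo1}, Chern classes identify this module with the coinvariant algebra of $W$ on $X^*(T)\otimes\Ql$. (The theorem passes from $\mathbb C$ to $\tk$ by smooth and proper base change for $G/B$.) The coinvariant algebra is the regular representation \cite{Ch}. This proves (i).

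By (i), the multiplicity objects $\cK_\rho|_\cN[d_0]$ are simple and pairwise non-isomorphic. They are $G$-equivariant, and $\cN$ has finitely many orbits. This gives (ii).
\end{proof}

\subsection{}
The map $\gamma$ is the one defined in \cite[Proposition 6.13]{X}, so the following is \cite[Theorem 6.15]{X}.

\begin{theorem}\label{main}
For every adjoint group of type $B$, $C$ or $D$ over $\tk$, the Springer map $\gamma:\Irr W\to\fA$ is bijective.
\end{theorem}

\begin{proof}
In types $B_n$ and $C_n$, subsection \ref{ssec-ad} and Corollary \ref{pairs} give
\[
|\fA|=N(H)\leq p_2(n)=|\Irr W|,
\]
and $\gamma$ is injective.

In type $D_n$, let $s\in H\setminus H^0$ be the involution that interchanges the last pair of vectors in a hyperbolic basis adapted to $T$ and $B$. It acts on $G$ preserving $T$ and $B$, and $W\rtimes\la s\ra$ is the Weyl group of type $B_n$. By transport of structure, $\gamma$ commutes with $s$. For $i=1,2$, let $a_i$ and $a_i'$ be the numbers of $\la s\ra$-orbits of size $i$ on $\Irr W$ and on $\fA$, respectively. Since $\gamma$ is injective, $a_i\leq a_i'$.

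For a subgroup of index two in a finite group, each invariant irreducible representation has two extensions, and each pair of conjugate ones induces a single irreducible representation. This accounts for all irreducible representations of the larger group. Thus $p_2(n)=2a_1+a_2$. Likewise $N(H)=2a_1'+a_2'$. Indeed, either the $H$-orbit of $y$ is a single $H^0$-orbit, and $Z_{H^0}(y)$ has index two in $Z_H(y)$; or it consists of two $H^0$-orbits interchanged by $s$, and $Z_{H^0}(y)=Z_H(y)$. Corollary \ref{pairs} now forces $a_i=a_i'$ for $i=1,2$.
\end{proof}

\section{Component groups of centralizers}\label{sec-comp}

In this section we exhibit enough orbits and characters to exhaust the bound of Corollary \ref{pairs} for orthogonal groups. Section \ref{sec-spr} is not used. By Lemma \ref{models} we may work with $\cM_\epsilon$, which corresponds to $O_{2n+\epsilon}$.

\subsection{}
Extend partitions by zeros. Let $\Delta_\epsilon$ be the set of pairs of partitions $(\alpha,\beta)$ of total size $n$ with $\beta_i\leq\alpha_i+2\epsilon$ for all $i$. For such a pair, put
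\[
\lambda_i=\alpha_i+\beta_i,\qquad b_i=\beta_i-2\epsilon,\qquad J=J(\alpha,\beta)=\{i\geq1\mid\alpha_{i+1}\leq b_i<\alpha_i\}.
\]
We define a point $\xi_{\alpha,\beta}=(x,Q)$ of $\cM_\epsilon$ over $\tF_2$, modelled on Hesselink's normal forms. Let $V$ be the orthogonal sum of free $A/t^{\lambda_i}$-modules $V_i=Ae_i\oplus Af_i$, with $Ae_i$ and $Af_i$ isotropic. Let $x$ be multiplication by $t$, and set
\[
\la t^je_i,t^kf_i\ra=\delta_{j+k,\lambda_i-1},\qquad Q(t^ke_i)=\delta_{k,\alpha_i-1},\qquad Q(t^kf_i)=0.
\]
These values and the prescribed polar form determine $Q$. The polar form vanishes on $t^{\alpha_i}V_i$, because $2\alpha_i+2\epsilon\geq\lambda_i$. Hence, for $k\geq0$,
\begin{equation}\label{vanish}
Q(t^kV_i)=0\iff k\geq\alpha_i.
\end{equation}

\begin{proposition}\label{comp}
The points $\xi_{\alpha,\beta}$, $(\alpha,\beta)\in\Delta_\epsilon$, form a set of representatives for the $Sp(V)$-orbits on $\cM_\epsilon$ over $\tk$. If $Z$ is the stabilizer of $\xi_{\alpha,\beta}$, then $Z/Z^0\cong(\bZ/2)^{|J|}$, and this group is generated by elements defined over $\tF_2$.
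\end{proposition}

The proof uses a lemma, which is the count in the proof of \cite[Proposition 5.1]{X} read in the opposite direction.

\begin{lemma}\label{count}
We have $p_2(n)\leq\sum_{(\alpha,\beta)\in\Delta_\epsilon}2^{|J(\alpha,\beta)|}$.
\end{lemma}

\begin{proof}
To a pair of partitions $(\mu,\nu)$ of total size $n$, attach the element of $\Delta_\epsilon$ given by $\alpha_i=\max(\mu_i,\nu_i-2\epsilon)$ and $b_i=\min(\mu_i,\nu_i-2\epsilon)$. It suffices to recover $(\mu,\nu)$ from $(\alpha,\beta)$ and the choices $\mu_i\in\{\alpha_i,b_i\}$ for $i\in J$.

We use descending induction, starting from $\mu_i=\nu_i=0$ for $i>n$. Let $i\notin J$. If $b_i=\alpha_i$, there is no choice to make. Otherwise $b_i<\alpha_{i+1}$. Then whichever of the non-increasing sequences $(\mu_j)$, $(\nu_j-2\epsilon)$ has $\alpha_{i+1}$ in place $i+1$ must have $\alpha_i$ in place $i$.
\end{proof}

We also need the Dickson invariant \cite[Chapter 11]{Ta}. On the orthogonal group of a quadratic form over $\tk$ with non-degenerate polar form, $g\mapsto\rank(g-1)\bmod2$ is a homomorphism whose kernel is the identity component.

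\begin{proof}[Proof of Proposition \ref{comp}]
Step 1: the orbits are distinct. The Jordan type of $x$ gives $\lambda$. We have
\[
t^k\ker t^{\lambda_i}=\bigoplus_jt^{k+\max(0,\lambda_j-\lambda_i)}V_j.
\]
Now $\alpha_i\geq\alpha_j$ for $j\geq i$, and $\alpha_i+\lambda_j-\lambda_i\geq\alpha_j$ for $j<i$. By \eqref{vanish}, $\alpha_i$ is the least $k\geq0$ for which $Q$ vanishes on $t^k\ker t^{\lambda_i}$. So the orbit determines $(\alpha,\beta)$.

Step 2: characters of $Z/Z^0$. Let $j\in J$, so that $b_j\geq0$. The polar form of $v\mapsto Q(t^{b_j}v)$ has radical $R_j=\ker t^{2b_j+2\epsilon}$. Moreover
\[
t^{b_j}(R_j\cap V_i)=t^kV_i,\qquad k=\max(b_j,\ \alpha_i+b_i-b_j).
\]
Here $k\geq\alpha_i$, since $b_i\geq b_j$ for $i\leq j$, and $b_j\geq\alpha_{j+1}\geq\alpha_i$ for $i>j$. By \eqref{vanish}, $Q(t^{b_j}v)$ descends to a $Z$-invariant quadratic form on $V/R_j$ with non-degenerate polar form. Its Dickson invariant gives a homomorphism $D_j:Z/Z^0\to\bZ/2$.

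Step 3: the $D_j$ are independent. For $i\in J$, put $c=\alpha_i-b_i-1\geq0$. Let $u_i$ be the $A$-linear map that sends $f_i$ to $f_i+t^ce_i$ and fixes the other generators. (For $\epsilon=0$ these elements appear in the proof of \cite[Corollary 5.2]{X}.) It is symplectic by \eqref{iso}. It preserves $Q$, because
\[
Q(t^kf_i+t^{k+c}e_i)=\delta_{k+c,\alpha_i-1}+\delta_{2k+c+2\epsilon,\lambda_i-1}=\delta_{k,b_i}+\delta_{k,b_i}=0.
\]
So $u_i\in Z$. The rank of $u_i-1$ on $V/R_j$ is
\[
\max(0,\ \lambda_i-2b_j-2\epsilon-c)=\max(0,\ 2(b_i-b_j)+1).
\]
The $b_i$ decrease strictly along $J$, so $D_j(u_i)=1$ exactly when $i\leq j$. Hence $(D_j)_{j\in J}:Z/Z^0\to(\bZ/2)^J$ maps the $u_i$ to a basis.

Step 4: counting. Lemma \ref{count}, the steps above and Corollary \ref{pairs} give
\[
p_2(n)\leq\sum_{\Delta_\epsilon}2^{|J|}\leq\sum_{\Delta_\epsilon}|\Irr(Z/Z^0)|\leq N(O_{2n+\epsilon})\leq p_2(n).
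\]
Equality holds throughout. So there are no other orbits, and every irreducible representation of $Z/Z^0$ factors through $(\bZ/2)^J$. The map in Step 3 is therefore an isomorphism.
\end{proof}

\subsection{}
We label the nilpotent $O_{2n+\epsilon}(\tk)$-orbits by $\Delta_\epsilon$, and put $p(n/2)=0$ for odd $n$. The signs $+$ and $-$ refer to the split and non-split forms over $\tF_q$.

\begin{corollary}\label{finite}
Let $q$ be any power of $2$.

$\mathrm{(i)}$ The orbit $(\alpha,\beta)\in\Delta_1$ has component group $(\bZ/2)^{|J|}$ and gives $2^{|J|}$ orbits of $O_{2n+1}(\tF_q)$. This group has $p_2(n)$ nilpotent orbits in all.

$\mathrm{(ii)}$ Let $(\alpha,\beta)\in\Delta_0$. If $\alpha=\beta$, the centralizer is connected, and the orbit gives one orbit of $O^+_{2n}(\tF_q)$, none of $O^-_{2n}(\tF_q)$ and two of $SO^+_{2n}(\tF_q)$. Otherwise the centralizer in $SO_{2n}(\tk)$ has component group $(\bZ/2)^{|J|-1}$, and the orbit gives $2^{|J|-1}$ orbits of each of these three groups.

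$\mathrm{(iii)}$ The group $O^\pm_{2n}(\tF_q)$ has $\frac12(p_2(n)\pm p(n/2))$ nilpotent orbits, and $SO^+_{2n}(\tF_q)$ has $\frac12(p_2(n)+3p(n/2))$.
\end{corollary}

\begin{proof}
By Proposition \ref{comp}, the form of Lang's theorem in \ref{ssec-lang} applies for every $q$. Together with $\sum2^{|J|}=p_2(n)$, it gives (i).

Let $\epsilon=0$. The form $Q$ in $\xi_{\alpha,\beta}$ is split, since it vanishes on $\bigoplus Af_i$. By Lang's theorem for the orbit of $Q$, the form in a rational point $g\xi_{\alpha,\beta}$ is split if and only if $g^{-1}F(g)\in SO(V,Q)$.

If $\alpha=\beta$, then $J$ is empty and $Z$ is connected. The $O_{2n}$-orbit then consists of two $SO_{2n}$-orbits, interchanged by a rational reflection. If $\alpha\neq\beta$, the largest $i$ with $\beta_i<\alpha_i$ lies in $J$. For this $i$, the map $u_i-1$ has odd rank $2b_i+1$ on $V$, so $Z\cap SO(V,Q)$ has index two in $Z$. In both cases Lang's theorem gives (ii). Summing over $\Delta_0$ gives (iii).
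\end{proof}

\section{Complements}

\subsection{}
We compare our labels with those of \cite{X}. For a nilpotent element $y$ of an orthogonal Lie algebra, Hesselink's index $\chi(m)$ is the least $k\geq0$ such that the quadratic form vanishes on $y^k\ker y^m$. For $\epsilon=0$, the Jordan blocks are the $\lambda_i$, each taken twice, and $\chi(\lambda_i)=\alpha_i$ by Step 1.

For $\epsilon=1$, let $y$ correspond to $\xi_{\alpha,\beta}$, and let $r$ be the number of non-zero parts of $\beta$. For $m\geq1$, the vector $z$ lies in $y^m\tilde V$ if and only if $Q(t^{m-1}\ker t^m)\neq0$. By \eqref{vanish}, this means $m\leq\alpha_{r+1}$. So the Jordan type of $y$ comes from that of $x$ by lengthening one block of size $\alpha_{r+1}$ by one, and $\chi(m)=m$ for $m\leq\alpha_{r+1}+1$. For $i\leq r$, the space $\ker y^{\lambda_i}$ is the full preimage of $\ker t^{\lambda_i}$, so Step 1 gives $\chi(\lambda_i)=\alpha_i+1$.

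Thus $(\alpha,\beta)$ is Spaltenstein's label, as recalled in \cite[\S5.1]{X}. The set $J$ corresponds to the block sizes $m$ with $\chi(m)\neq m/2$ and $\chi(m)+\chi(m')\leq m$, where $m'$ is the next smaller block size. For the smallest size we take $m'=0$ when $\epsilon=0$, and we omit that size when $\epsilon=1$. Hence $|J|$ is the integer $n_1$ (for $\epsilon=1$) or $n_2$ (for $\epsilon=0$) of \cite{X}, and Corollary \ref{finite} recovers \cite[Corollary 6.16 and Proposition 7.1]{X}.

\subsection{Example}
In type $B_4$ there are $p_2(4)=20$ pairs of partitions. All except $(\emptyset,(4))$ and $(\emptyset,(3,1))$ lie in $\Delta_1$, so there are $18$ nilpotent orbits. The set $J$ is non-empty only for $((2),(2))$ and $((1),(2,1))$, where it is $\{1\}$. These are the orbits $4_3^21_1$ and $3_2^21_1^3$, listed with component group $\bZ/2$ in \cite[\S8.1]{X}.

\end{document}
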